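\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\hyp{\mathbb{H}}
\newcommand\ring{\mathcal{O}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cusp fields of $(-2,3,n)$ pretzel knots]{Cusp fields and commensurability classes of $(-2,3,n)$ pretzel knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macasieb and Mattman proved that the complement of a hyperbolic $(-2,3,n)$ pretzel knot is commensurable with at most two other knot complements, and with none if $n \neq 7$. We give a short proof. The main step, that these knots have no hidden symmetries, follows from a calculation with $2 \times 2$ matrices and the value of one polynomial at the integer $3$. The argument treats all $n$ together and shows that the cusp field is never quadratic.
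\end{abstract}

\maketitle

\section{Introduction}

Two hyperbolic $3$-manifolds are called \emph{commensurable} when some manifold is a finite cover of both. Reid and Walsh predicted that complements of knots in $S^3$ are very seldom related in this way.

\begin{conjecture}[{\cite[Conjecture 5.2]{RW}}]\label{conjRW}
No commensurability class of hyperbolic $3$-manifolds contains more than three knot complements.
\end{conjecture}

For an odd integer $n$, write $K_n$ for the $(-2,3,n)$ pretzel knot and $M_n$ for its complement. The knot is hyperbolic exactly when $n \notin \{1,3,5\}$, and we assume this throughout. Our purpose is to give a simple proof of the following theorem of Macasieb and Mattman.

\begin{theorem}[\cite{MM}]\label{thmclass}
The commensurability class of $M_n$ contains at most three knot complements. If $n \neq 7$, it contains no knot complement other than $M_n$.
\end{theorem}

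The symmetries and the cyclic surgeries of $K_n$ were known before \cite{MM}, and we quote them just as that paper does. The difficulty is to exclude hidden symmetries. By a criterion of Neumann and Reid \cite{NR}, it is enough to show that the cusp field is neither $\Q(i)$ nor $\Q(\sqrt{-3})$. We prove a little more.

\begin{theorem}\label{thmcusp}
The cusp field of $M_n$ is not a quadratic extension of $\Q$. Hence $K_n$ has no hidden symmetries.
\end{theorem}

Here is the idea. Let $g$ and $h$ be meridians of the two strands that enter the twist region with $n$ crossings, and put $w = 2 - \tr(hg)$. We show that $w + w^{-1}$ lies in the cusp field, and that $w$ is a root of a monic integer polynomial $P$ with $P(0) = -1$ and $P(3) \in \{8, 11\}$. If the cusp field were quadratic, the minimal polynomial of $w$ would have one of two explicit forms. In neither form can its value at $3$ divide $8$ or $11$.

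Macasieb and Mattman instead show that the whole trace field contains neither $\Q(i)$ nor $\Q(\sqrt{-3})$, a statement that we do not need and do not recover. They study the ramification of $2$ and $3$ by factoring two recursively defined families of polynomials modulo those primes, with separate arguments for several congruence classes of $n$. Later, Chesebro, DeBlois and Mondal \cite{CDM} gave another proof that $K_n$ has no hidden symmetries, valid for all but finitely many $n$. A proof for every $n$ can be obtained from \cite{CDHMMW}, where it is shown that the figure-eight knot is the only knot with hidden symmetries and volume below $6v_0 \approx 6.09$. That theorem rests on Adams' classification of the smallest cusped orbifolds and on Hoffman's bounds for the degrees of covers, and one must also bound the volume of $M_n$. The proof below uses no ramification theory, no volume estimates and no classification of orbifolds.

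Several ingredients are borrowed. We start from the same generators and the same Riley-type \cite{R} parametrisation as \cite{MM}. For $n<0$ our $P(X)$ is the polynomial $-q_n(2-X)$ of that paper, where values at small integers are already used to discard certain quadratic factors. The plan of writing the cusp parameter as a rational function independent of the twisting, and then exploiting an algebraic unit, goes back to Neumann and Reid's study of the Whitehead link \cite{NR}. It has been carried out for fillings of other links in \cite{CDHMMW} and, recently, by Mondal \cite{Mo}. The saving here comes from the identity \eqref{eqkey}, which ties $w$ to the cusp, and from the single evaluation that it makes sufficient.

Section~\ref{secback} lists the results we quote. We make the matrix calculation in Section~\ref{secmat} and prove Theorem~\ref{thmcusp} in Section~\ref{secquad}. Theorem~\ref{thmclass} is deduced in Section~\ref{secclass}.

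\section{Hidden Symmetries and the Cusp Field}\label{secback}

Let $K$ be a hyperbolic knot, with $S^3 \setminus K = \hyp^3/\Gamma$ and $\Gamma \subset \PSL_2(\C)$. Conjugate $\Gamma$ so that a meridian acts as $z \mapsto z - 1$. The stabiliser of $\infty$ in $\Gamma$ then consists of the translations $z \mapsto z + \tau$, where $\tau$ runs over a lattice in $\C$ containing $1$. The field generated by this lattice is the \emph{cusp field}. It is not contained in $\R$.

Let $N(\Gamma)$ be the normaliser of $\Gamma$ in $\PSL_2(\C)$, so that $N(\Gamma)/\Gamma = \Isom^+(S^3 \setminus K)$. Let $C^+(\Gamma)$ be the group of those $\gamma \in \PSL_2(\C)$ for which $\Gamma \cap \gamma \Gamma \gamma^{-1}$ has finite index in $\Gamma$. One says that $K$ has \emph{hidden symmetries} if $C^+(\Gamma) \neq N(\Gamma)$.

\begin{theorem}[{\cite[Proposition 9.1]{NR}, \cite[Corollary 2.2]{RW}}]\label{thmNR}
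A hyperbolic knot with hidden symmetries has cusp field $\Q(i)$ or $\Q(\sqrt{-3})$.
\end{theorem}

We also use three facts about $K_n$. All of them predate \cite{MM} and are used there too. They are needed only in Section~\ref{secclass}.

\begin{theorem}\label{thmknown}
Let $K_n$ be hyperbolic.
\begin{itemize}
\item[(i)] If $n \neq -1$, then $\Isom^+(M_n)$ has order two and is generated by a strong inversion \cite[Theorem 1.3]{BZ}, \cite[Theorem 6.2]{S}.
\item[(ii)] A non-meridional Dehn filling of $M_n$ has cyclic fundamental group only if $n = 7$ and the slope is $18$ or $19$ \cite[Theorem 1.1]{M}.
\item[(iii)] The complement of a hyperbolic $2$-bridge knot, such as $K_{-1} = 5_2$, is commensurable with no other knot complement \cite[Theorem 1.1]{RW}.
\end{itemize}
\end{theorem}

\section{The Cusp Field of the $(-2,3,n)$ Pretzel Knot}\label{secmat}

Write $n = 2k+3$, so that $|k| \geq 2$, and let $M_n = \hyp^3/\Gamma$. In the standard diagram of $K_n$, three arcs join the tops of the twist regions. Their meridians $f$, $g$, $h$ generate $\Gamma$; we label them so that $g$ and $h$ enter the region with $n$ crossings. Each of the three arcs along the bottom gives a Wirtinger relation (see \cite[Section 5]{M}), and two of these are
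\[
gfg^{-1} = (fh)^{-1} h (fh), \qquad (gf^{-1})\, g\, (gf^{-1})^{-1} = (gh)^{k+2}\, h\, (gh)^{-k-2}.
\]
Set
\[
c = hg, \qquad A = fc, \qquad B = Ac^k = fc^{k+1}.
\]
Since $g^{-1}(gh)^{k+2} = c^{k+1}h$, the two relations can be rewritten as
\begin{equation}\label{eqrel}
AfA^{-1} = h, \qquad BhB^{-1} = g.
\end{equation}
We lift the parabolic elements $f$, $g$, $h$ to matrices of trace $2$ in $\SL_2(\C)$. Conjugation preserves trace, so \eqref{eqrel} holds for the lifts as well. Put $w = 2 - \tr c$.

Define $U_j \in \Z[X]$, for all $j \in \Z$, by
\[
U_0 = 0, \qquad U_1 = 1, \qquad U_{j+1} + U_{j-1} = (2-X)\,U_j,
\]
and let
\[
P(X) = X\, U_k(X)^2 - X^2 + 6X - 1.
\]
This section is devoted to the following two propositions.

\begin{proposition}\label{proproot}
The number $w$ is a non-real root of $P$.
\end{proposition}

\begin{proposition}\label{propcusp}
The number $w + w^{-1}$ belongs to the cusp field of $M_n$.
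\end{proposition}

For a non-zero column vector $x$ with entries $a$ and $b$, let
\[
T_x = \begin{pmatrix} 1+ab & -a^2 \\ b^2 & 1-ab \end{pmatrix}.
\]
Every matrix of trace $2$ in $\SL_2(\C)$, other than the identity, equals $T_x$ for some $x$, which is unique up to sign. Moreover $GT_xG^{-1} = T_{Gx}$ for all $G \in \SL_2(\C)$. We write $e_1$, $e_2$ for the standard basis of $\C^2$.

\begin{lemma}\label{lemform}
After conjugating $\Gamma$, we have
\[
h = \begin{pmatrix} 1 & -1 \\ 0 & 1 \end{pmatrix}, \qquad
g = \begin{pmatrix} 1 & 0 \\ w & 1 \end{pmatrix}, \qquad
f = T_{(1-b)e_1 + be_2}
\]
for some $b \in \C \setminus \{0, \pm 1\}$. With $r = (b+1)/(b-1)$,
\begin{equation}\label{eqw}
w = br = b + r + 1
\end{equation}
and
\begin{equation}\label{eqA}
A = \begin{pmatrix} b-r & b-2 \\ -b & 1-b \end{pmatrix}, \qquad
Ac = \begin{pmatrix} * & r-2 \\ r+1 & 1 \end{pmatrix}.
\end{equation}
\end{lemma}

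\begin{proof}
Suppose that $g$ and $h$ had the same fixed point. It would be fixed by $c$, by $B$ because of \eqref{eqrel}, and hence by $f$ and all of $\Gamma$. This is impossible for a group of finite covolume. So we can put $h$ and $g$ in the stated form, with $w \neq 0$ and
\[
c = \begin{pmatrix} 1-w & -1 \\ w & 1 \end{pmatrix}.
\]

Let $f = T_x$ with $x = ae_1 + be_2$. Then $\tr(fh) = 2 - b^2$. An element of trace $1$ has order $3$ in $\PSL_2(\C)$, and $\Gamma$ is torsion free, so $b \neq \pm 1$. As $h = T_{e_1}$, the first relation in \eqref{eqrel} says that $Ax = \pm e_1$, and we choose the sign of $x$ so that $Ax = e_1$. Thus $cx = f^{-1}e_1$, that is,
\[
(1-w)a - b = 1 - ab, \qquad wa + b = -b^2.
\]
The sum of these equations is $(1+b)(a+b-1) = 0$, so $a = 1-b$. The second equation now gives $w = br$, and in particular $b \neq 0$. Also $br - r = b+1$, which completes \eqref{eqw}. Finally, using $a + b = 1$ and $wa = -b(b+1)$,
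\[
A = fc = \begin{pmatrix} 1 + ab - w - wa & -1-a \\ b^2 + wa & 1-b \end{pmatrix}
= \begin{pmatrix} 2b+1-w & b-2 \\ -b & 1-b \end{pmatrix}.
\]
By \eqref{eqw} this is the first matrix in \eqref{eqA}. Multiplying it by $c$ gives the second.
\end{proof}

The second relation in \eqref{eqrel} says that $T_{Be_1} = g$. Therefore
\begin{equation}\label{eqB}
B = \begin{pmatrix} 0 & -1/s \\ s & d \end{pmatrix}
\end{equation}
for some $s, d \in \C$ with $s^2 = w$.

\begin{proof}[Proof of Proposition~\ref{proproot}]
Compare the lower left entries in $c^k = A^{-1}B$. By the Cayley--Hamilton theorem, $c^{j+1} + c^{j-1} = (2-w)c^j$, so the entry on the left is $w\,U_k(w)$. By \eqref{eqA} and \eqref{eqB}, the entry on the right is $s(b-r)$. Squaring, dividing by $w$, and using \eqref{eqw}, we find
\[
w\,U_k(w)^2 = (b-r)^2 = (w-1)^2 - 4w.
\]
Thus $P(w) = 0$.

Suppose that $w$ is real. If $w > 0$ the first of these three expressions is non-negative, and if $w < 0$ the last one is. In either case $b - r$ is real. So is $b + r = w-1$, and hence so is $b$. But then $\Gamma \subset \PSL_2(\R)$, which is impossible because $\hyp^3/\Gamma$ has finite volume.
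\end{proof}

\begin{proof}[Proof of Proposition~\ref{propcusp}]
We first find an element that commutes with $h$. By \eqref{eqrel} we have $BcB^{-1} = fcf^{-1} = Af^{-1} = h^{-1}A$, and so
\[
B^2hB^{-2} = BgB^{-1} = (Bh^{-1}B^{-1})(BcB^{-1}) = g^{-1}h^{-1}A = c^{-1}fc.
\]
Conjugation by $Ac$ takes $c^{-1}fc$ to $AfA^{-1} = h$. Hence $AcB^2$ commutes with $h$, and
\[
AcB^2 = \pm \begin{pmatrix} 1 & \tau \\ 0 & 1 \end{pmatrix}
\]
for some $\tau$ in the cusp field. Multiply on the left by $(Ac)^{-1}$. By \eqref{eqA} and \eqref{eqB} the result is
\[
\begin{pmatrix} -1 & -d/s \\ sd & * \end{pmatrix}
= \pm \begin{pmatrix} 1 & \tau + 2 - r \\ -r-1 & * \end{pmatrix}.
\]
The sign must be negative, so $sd = r+1$ and $\tau + 2 - r = d/s = (r+1)/w$. By \eqref{eqw}, $r + 1 = b(r-1)$ and $w = br$, so this last quantity is $1 - 1/r$. Thus the cusp field contains the non-zero number
\[
\sigma := \tau + 1 = r - \frac{1}{r} = \frac{4b}{b^2-1}.
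\]
Notice that $b - 1/b = 4/\sigma$. Dividing \eqref{eqw} by $br$ gives $1/w = 1 - 1/b - 1/r$. Adding this to $w = 1 + b + r$, we obtain
\begin{equation}\label{eqkey}
w + \frac{1}{w} = 2 + \sigma + \frac{4}{\sigma},
\end{equation}
and the proposition follows.
\end{proof}

\section{The cusp field is not quadratic}\label{secquad}

\begin{proof}[Proof of Theorem~\ref{thmcusp}]
The polynomial $U_k$ has degree $|k|-1$ and leading coefficient $\pm 1$. Since $|k| \geq 2$, it follows that $P$ is monic. As $P(0) = -1$, Proposition~\ref{proproot} shows that $w$ is an algebraic unit. At $X = 3$ the recurrence for $U_j$ cycles through the values $0, 1, -1$, so
\[
P(3) = 3\,U_k(3)^2 + 8 \in \{8, 11\}.
\]
Let $R$ be the minimal polynomial of $w$ over $\Q$. It divides $P$ in $\Z[X]$, and therefore
\begin{equation}\label{eqdiv}
R(3) \mbox{ divides } 8 \mbox{ or } 11.
\end{equation}

Suppose that the cusp field $F$ is quadratic, and so imaginary quadratic. By Proposition~\ref{propcusp}, $\xi = w + w^{-1}$ is an algebraic integer of $F$. Of course, $w$ is a root of $X^2 - \xi X + 1$.

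If $\xi$ is real, then $\xi \in \Z$. Since $w$ is not real, $|\xi| \leq 1$ and $R = X^2 - \xi X + 1$. Then $R(3) = 10 - 3\xi$ is $7$, $10$ or $13$, contrary to \eqref{eqdiv}.

If $\xi$ is not real, then $F = \Q(\xi) \subset \Q(w)$. We have $w \notin F$, because a unit of $F$ has absolute value $1$, and that would make $\xi$ real. So $w$ has degree $4$, and $R = (X^2 - \xi X + 1)(X^2 - \bar{\xi} X + 1)$. Hence
\[
R(3) = |10 - 3\xi|^2 = 100 - 30(\xi + \bar{\xi}) + 9\,\xi\bar{\xi} \equiv 1 \pmod 3,
\]
and \eqref{eqdiv} forces $R(3) \in \{1, 4\}$. But a non-real quadratic integer has $|\mathrm{Im}\,\xi| \geq \sqrt{3}/2$, so $R(3) \geq 9\,(\mathrm{Im}\,\xi)^2 \geq 27/4$. This is again a contradiction.

Thus $F$ is not quadratic. By Theorem~\ref{thmNR}, $K_n$ has no hidden symmetries.
\end{proof}

\begin{remark}
The formulas are easy to test on $K_{-1} = 5_2$. Here $P = X^3 - 5X^2 + 10X - 1$ and, up to complex conjugation, $w \approx 2.447 - 1.869i$. One of the two solutions of \eqref{eqkey} is $\sigma \approx 0.490 - 2.979i$, and $-\sigma-2$ is the familiar cusp parameter of $5_2$.
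\end{remark}

\section{Commensurability classes of $(-2,3,n)$ pretzel knots}\label{secclass}

The passage from Theorem~\ref{thmcusp} to Theorem~\ref{thmclass} follows Reid and Walsh \cite{RW} and Gonz\'alez-Acu\~na and Whitten \cite{GW}; a general treatment is in \cite{BBCW}. For our knots the argument is short enough to give in full.

\begin{proof}[Proof of Theorem~\ref{thmclass}]
By Theorem~\ref{thmknown}(iii) we may assume that $n \neq -1$. Let $S^3 \setminus K' = \hyp^3/\Gamma'$ be commensurable with $M_n$, and conjugate $\Gamma'$ so that $\Gamma \cap \Gamma'$ has finite index in both groups. Then $\Gamma' \subset C^+(\Gamma)$, and $C^+(\Gamma) = N(\Gamma)$ by Theorem~\ref{thmcusp}.

We first show that $\Gamma' \subset \Gamma$. A meridian of $K'$ is a parabolic element of $N(\Gamma)$, and some power of it lies in $\Gamma$. So it induces an isometry of $M_n$ that acts on the cusp torus as a translation. A strong inversion acts as $-1$ on the homology of that torus. By Theorem~\ref{thmknown}(i) the isometry is therefore trivial, and the meridian lies in $\Gamma$. Meridians generate $\Gamma'$, so $\Gamma' \subset \Gamma$.

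Let $\Lambda \cong \Z^2$ be the stabiliser of $\infty$ in $\Gamma$. The groups $\Gamma$ and $\Gamma'$ have the same parabolic fixed points, and $\Gamma'$ permutes these transitively. Hence $\Gamma = \Gamma'\Lambda$, and $\Lambda$ contains a meridian $\mu$ of $K'$. Since $\Lambda$ centralises $\mu$, the conjugates of $\mu$ in $\Gamma$ are the same as its conjugates in $\Gamma'$, and these generate $\Gamma'$. So $\Gamma'$ is the normal closure of $\mu$ in $\Gamma$. The group $\Gamma/\Gamma'$ is a quotient of $\Lambda$, so it is abelian. It is then a quotient of $H_1(M_n) = \Z$, and so it is cyclic.

Next, $\mu$ is primitive in $\Lambda$. By \eqref{eqw}, $b$ is a root of $X^2 - (w-1)X + w$. Thus the matrices $f$, $g$, $h$ of Lemma~\ref{lemform} have entries in the ring of integers $\ring$ of $\Q(b)$. Suppose that $\mu = \nu^p$ with $\nu \in \Lambda$ and $p$ prime, and let $\mathfrak{p}$ be a prime of $\ring$ above $p$. The reduction map $\Gamma \to \PSL_2(\ring/\mathfrak{p})$ kills $\mu$, so its image is cyclic. However,
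\[
hg = \begin{pmatrix} 1-w & -1 \\ w & 1 \end{pmatrix}
\quad \mbox{and} \quad
gh = \begin{pmatrix} 1 & -1 \\ w & 1-w \end{pmatrix}
\]
have different images, because $w$ is a unit. This contradiction shows that $\mu$ is primitive.

So $\mu$ is a slope, and the Dehn filling of $M_n$ along it has cyclic fundamental group $\Gamma/\Gamma'$. This slope determines $\Gamma'$. By Theorem~\ref{thmknown}(ii), either it is the meridian of $K_n$, in which case $\Gamma' = \Gamma$, or else $n = 7$ and it is one of the two slopes $18$ and $19$. There is thus one possibility for $S^3 \setminus K'$ when $n \neq 7$, and there are at most three when $n = 7$.
\end{proof}

\end{document}
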